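\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\A{\mathbb A}
\def\PP{\mathbb P}\def\TT{\mathbb T}
\def\Oc{\mathcal O}\def\Kc{\mathcal K}\def\Fc{\mathcal F}\def\Gc{\mathcal G}
\def\Wc{\mathcal W}\def\Vc{\mathcal V}
\def\XX{\mathfrak X}\def\Zs{\mathsf Z}\def\fs{\mathsf f}
\def\Gh{\widehat\Gamma}\def\Mb{\overline M}
\def\Gr{\mathrm{Gr}}\def\vir{\mathrm{vir}}\def\ev{\mathrm{ev}}
\def\pii{\pi\sqrt{-1}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Quantum differential equation of a stratified Mukai flop]
{Monodromy of the quantum differential equation of a stratified Mukai flop}
\author{Claude}
\date{Autonomous unpublished manuscript}

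\begin{abstract}
A stratified Mukai flop is a birational map of smooth varieties that looks,
locally over its base, like the flop of the cotangent bundle of a Grassmannian.
We prove the crepant transformation conjecture, including its integral
refinement, for the rational curves contracted by any such flop.
The extremal quantum products of the two varieties are analytic continuations
of each other. The continuation of solutions of the quantum differential
equation is given by Fourier--Mukai equivalences, which we construct.
In particular, the monodromy is integral in $K$-theory. The varieties may be
projective, and need not have a torus action or a presentation as a quotient.
\end{abstract}

\maketitle

\noindent{\small{\it Key words\/}: stratified Mukai flop, quantum differential
equation, Gamma class, Fourier--Mukai transform}

\noindent{\small{\it 2020 Mathematics Subject Classification\/}:
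14N35, 14E05, 14F08, 14D05}

{\small\tableofcontents}

\section{Introduction}

V.\,Tarasov and A.\,Varchenko \cite{TV} labeled the solutions of the equivariant
quantum differential equation of $T^*\Gr(k,n)$ by $K$-theory classes and
computed their continuation from zero to infinity. The point at infinity is
the large radius limit of another variety, $T^*\Gr(n-k,n)$. Thus their theorem
is a model case of a general conjecture. According to Y.\,Ruan \cite{Ru},
a flop should preserve quantum cohomology up to analytic continuation.
According to H.\,Iritani \cite{I1}, \cite[Conjecture 3.1]{I2}, the continuation
should match the lattices of solutions defined by $K$-theory and the Gamma
class. One expects the resulting map of lattices to come from a derived
equivalence.

In this paper we pass from the model to every flop $Y\to N\leftarrow Y'$ that is
locally over $N$ a product of the model and a smooth variety. Such stratified
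Mukai flops were found by E.\,Markman \cite{Mar} in moduli spaces of sheaves on
K3 surfaces. We consider the extremal quantum product, which counts the
rational curves contracted in $N$.

In Theorem \ref{product} we show that the extremal products of $Y$ and $Y'$ are
rational in the quantum parameter and are identified by an algebraic
correspondence $\Phi$. For a class $E\in K(Y)$, let $\Psi_E$ be Iritani's
solution of the quantum differential equation. We construct equivalences
$F_w:D^b(Y)\to D^b(Y')$, $w\in\Z$, one for each sector leading from zero to
infinity. In Theorem \ref{trans} we prove that in this sector
\[
\Phi\,\Psi_E\,=\,\Psi'_{F_wE}\,.
\]
Theorem \ref{mono} then describes the monodromy by autoequivalences of $D^b(Y)$.
These three theorems are our main results.

Let us compare them with earlier work. The integral form of the conjecture is
known for toric wall-crossings and complete intersections in them \cite{BH,CIJ}
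and for local Grassmann flops \cite{LSW,PSW}. Like \cite{TV}, these papers use
Mellin--Barnes integrals, which come from a presentation of the variety as a
quotient. Simple flops of arbitrary projective varieties were treated by
Y.-P.\,Lee, H.-W.\,Lin, and C.-L.\,Wang \cite{LLW} by degeneration to a local
model. For a stratified flop this is harder, since the exceptional locus is not
contained in a neighborhood of the deepest stratum. B.\,Fu and C.-L.\,Wang
\cite{FW} showed that stratified Mukai flops preserve Chow motives but in
general not cup products, and found quantum corrections for the types
$A_{n,2}$, $D_5$, $E_{6,I}$. Derived equivalences for the model are due to
S.\,Cautis, J.\,Kamnitzer, and A.\,Licata \cite{CKL,C}; see also
\cite{K,HLS,HL}.

For a general $Y$ we have no integral formula. Instead, we write each of our
statements as the vanishing of a cycle class on a fiber product over $N$.
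Theorem \ref{natural} says that a class of this kind vanishes for all flops if
it acts by zero on the equivariant cohomology of the models. The idea is that of
the restriction equations for Thom polynomials \cite{Ri,FR}. We implement it by
deformation to the normal cone, which was applied to flops in \cite{LLW,FW}.
For the models we use \cite{TV}, and observe that the transition map of that
paper is induced by a window equivalence of \cite{HLS}. The link between
Mellin--Barnes integrals and windows goes back to \cite{BH,HR}.

Two things are not done here. We do not treat the stratified flops of types
$D$ and $E_6$. Nor do we prove that the counts of noncontracted curves continue
analytically from $Y$ to $Y'$. Proposition \ref{full} shows that if they do,
then Theorem \ref{trans} holds with those curves included.

Sections \ref{sflop} and \ref{sqde} introduce the flops and the differential
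equation. The functors $F_w$ are defined in Section \ref{sfun}, and the main
theorems are stated in Section \ref{smain}. We prove them for the models in
Section \ref{sstd} and in general in Section \ref{snat}. Section \ref{sproofs}
contains the gluing of Fourier--Mukai kernels. The Appendix recalls the
universal connection matrix.

\section{Stratified Mukai flops}\label{sflop}

\subsection{Standard flops}\label{std}
Fix an integer $m\ge1$ and set $\varepsilon=(-1)^m$. For $k\ge0$, let $n=2k+m$,
\[
M_k=\Hom(\C^k,\C^n)\oplus\Hom(\C^n,\C^k),\qquad
\mu:M_k\to\mathfrak{gl}_k,\quad\mu(a,b)=ba,
\]
and $\XX_k=[\mu^{-1}(0)/GL_k]$. Denote by $\Vc$ the tautological bundle of rank
$k$ on this stack. The product $ab$ defines a map from $\XX_k$ to the normal
variety
\[
N_k=\{x\in\mathfrak{gl}_n\mid x^2=0,\ \operatorname{rk}x\le k\}.
\]
The open substacks where $a$ is injective and where $b$ is surjective are
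$X_k=T^*\Gr(k,n)$ and $X'_k=T^*\Gr(n-k,n)$. We call
$X_k\to N_k\leftarrow X'_k$ the {\it standard flop}. For $k=0$ all three
varieties are points. Both maps are isomorphisms over the matrices of rank $k$,
and their exceptional loci have codimension $m+1\ge2$.

Near a matrix of rank $k-j$, the stack $\XX_k$ with its two open substacks is
\'etale locally over $N_k$ the product of $\XX_j$ and an affine space. This is
the slice theorem for quiver varieties, see \cite[Section 4]{CB}.

The group $G_k=PGL_n\times\C^\times$ acts on the standard flop, the second factor
scaling the cotangent fibers. For $k\ge1$, it is the group of all automorphisms
of $X_k$ that commute with the scaling. Indeed, the automorphism group of
$\Gr(k,n)$ is $PGL_n$ because $n\ne2k$, and the cotangent bundle has only scalar
endomorphisms.

As in \cite{TV}, the torus $\TT=(\C^\times)^n\times\C^\times$ acts on $\C^n$
with weights $z_1,\dots,z_n$, and scales $b$ with weight $-h$. The fixed points
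of both $X_k$ and $X'_k$ are labeled by the $k$-element subsets
$I\subset\{1,\dots,n\}$. The weights of $\Vc$ at the point $I$ are $z_i$ on $X_k$
and $z_i+h$ on $X'_k$, where $i\in I$. The tangent weights are
\begin{equation}\label{weights}
z_a-z_i,\ \ z_i-z_a-h\quad\text{on }X_k,\qquad
z_i-z_a,\ \ z_a-z_i-h\quad\text{on }X'_k,
\end{equation}
where $i\in I$, $a\notin I$.

\subsection{General flops}
A {\it stratified Mukai flop}, or briefly a {\it flop}, is a diagram
\[
Y\xrightarrow{\ \pi\ }N\xleftarrow{\ \pi'\ }Y'
\]
of equidimensional quasi-projective complex varieties that is \'etale locally
on $N$ the product of a standard flop and a smooth variety $B$. We call these
local identifications {\it charts}. By the slice theorem, every point of $N$ lies
over $\{0\}\times B\subset N_k\times B$ in some chart. This $k$ is the
{\it depth} of the point, and the fiber of $\pi$ over the point is $\Gr(k,2k+m)$.
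Let $N^\circ$ be the open set of points of depth zero. We regard it as a subset
of $Y$ and of $Y'$.

As part of the data we fix a class $D\in\operatorname{Pic}(Y)\otimes\Q$ of degree
one on the lines in the fibers of $\pi$. If $N\setminus N^\circ$ is connected,
a multiple of any ample class will do. The proper transform $D'$ of $D$ has
degree $-1$ on the lines in the fibers of $\pi'$. For the standard flop,
$D$ and $D'$ are the restrictions of $-c_1(\Vc)$.

A {\it transversal morphism} of flops is a Cartesian morphism of diagrams that
respects the classes $D$ and lies over a map $f:\tilde N\to N$ given in suitable
charts by $\mathrm{id}\times\varphi:N_k\times\tilde B\to N_k\times B$.
Such an $f$ is a local complete intersection morphism. Any smooth base change is
transversal.

\begin{example}
The projectivization $\PP(T^*\Gr(k,n))\to\PP(N_k)$ is one side of a projective
flop of maximal depth $k-1$. Restricting it to a general hypersurface of degree
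$k(n-k)$ in $\PP(N_k)$ gives a flop of Calabi--Yau manifolds.
\end{example}

\subsection{Correspondences}
Chow groups and cohomology have complex coefficients. A {\it correspondence} of
degree $j$ from $Y$ to $Y'$ is an element of $A_{\dim Y-j}(Y\times_NY')$.
It defines a map $H^*(Y)\to H^{*+2j}(Y')$. Correspondences from $Y$ to $Y$ are
defined in the same way, and correspondences are composed by convolution.
Multiplication by a Chern class is a correspondence supported on the diagonal.
Chern classes pulled back from $N$ commute with all correspondences.

The points of depth $k$ form a stratum of codimension $2k(k+m)$, and the fibers
over it have dimension $k(k+m)$. Hence the fiber products have dimension
$\dim Y$, and there are no correspondences of negative degree.

For a transversal morphism, the Gysin maps $f^!$ on the fiber products commute
with convolution \cite[Chapter 17]{F}. Equivariant classes are defined through
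the mixed spaces of \cite{EG1}. The mixed spaces of a flop are again flops.

\section{Extremal quantum differential equation}\label{sqde}

\subsection{Quantum product}
Let $\Mb_{0,r}(Y,d)$ be the space of genus zero stable maps of degree $d$ to the
fibers of $\pi$. Set
\[
B_d=\ev_*[\Mb_{0,3}(Y,d)]^{\vir}\in A_{\dim Y}(Y\times_NY\times_NY),\qquad
B(q)=\sum_{d\ge0}B_d\,q^d .
\]
The bilinear operation $*_q$ on $H^*(Y)$ defined by $B(q)$ is the {\it extremal
quantum product}. By the divisor equation,
\begin{equation}\label{Ad}
D*_q{}=D+\sum_{d\ge1}A_d\,q^d,\qquad A_d=d\cdot\ev_*[\Mb_{0,2}(Y,d)]^{\vir},
\end{equation}
where each $A_d$ is a correspondence of degree one. We mark the analogous
objects for $Y'$ by a prime, and take $1/q$ as the quantum parameter of $Y'$.
Thus $D'*'_{1/q}{}=D'-\sum_{d\ge1}A'_d\,q^{-d}$.

The {\it extremal quantum differential equations} of $Y$ and $Y'$ are
\begin{equation}\label{qde}
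q\,\frac{\partial\psi}{\partial q}=-\,D*_q\psi,\qquad
q\,\frac{\partial\psi'}{\partial q}=-\,D'*'_{1/q}\psi' .
\end{equation}

\subsection{Solutions and $K$-theory}
Let $\Gh=\prod_i\Gamma(1+x_i)$, where $x_i$ are the Chern roots of $TY$, and let
$\Ch=\sum_j(2\pii)^j\operatorname{ch}_j$. Equations \eqref{qde} have unique formal
fundamental solutions $L(q)\,q^{-D}$ and $L'(1/q)\,q^{-D'}$, where $L$ and $L'$ are
power series with constant term $1$. Following \cite{I1}, for $E\in K(Y)$ and
$E'\in K(Y')$ set
\begin{equation}\label{Psi}
\Psi_E=L(q)\,q^{-D}\,(\Gh\,\Ch E),\qquad
\Psi'_{E'}=L'(1/q)\,q^{-D'}(\Gh'\Ch E').
\end{equation}
We regard these solutions as functions of $\log q$.

\section{Transition functors}\label{sfun}

\subsection{Windows}
Let $\iota:\mu^{-1}(0)\to M_k$ be the inclusion. The stabilizer of a point
$v\in\mu^{-1}(0)$ with closed orbit is conjugate to $GL_j\subset GL_k$ for some $j$.
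For $w\in\Z$, the {\it window} $\Wc_{k,w}\subset D^b(\XX_k)$ consists of the
complexes $\Fc$ with the following property: for every such $v$, all weights of
$GL_j$ in the derived fiber of $\iota_*\Fc$ at $v$ have all their coordinates in
the interval
\begin{equation}\label{box}
[\,1-k-m-w,\ k-w\,].
\end{equation}
Equivalently, $\iota_*\Fc$ is generated by the bundles $\Oc\otimes U$, where $U$
runs through the representations of $GL_k$ with such weights. The first form of
the definition also makes sense after multiplication by a smooth variety $B$
and an \'etale base change over $N_k\times B$.

\begin{thm}[{\cite[Section 5]{HLS}, \cite[Theorem 4.3.6]{HL}}]\label{window}
The restriction functors $\Wc_{k,w}\to D^b(X_k)$ and $\Wc_{k,w}\to D^b(X'_k)$ are
equivalences. This remains true after the above base changes, and
$\TT$-equivariantly.
\end{thm}

For the description of these windows in terms of $\iota_*$, see \cite{PT}.
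Denote by $F_{k,w}:D^b(X_k)\to D^b(X'_k)$ the resulting equivalence. It is linear
over the functions on $N_k$. By \cite{BNP}, it has a kernel
$\Kc_{k,w}\in D^b(X_k\times X'_k)$ supported on $X_k\times_{N_k}X'_k$.
Over $N_k^\circ$ the kernel is the structure sheaf of the diagonal.

\begin{lem}\label{slice}
In the chart given by the slice theorem at a point of depth $j$, the kernel
$\Kc_{k,w}$ becomes $\Kc_{j,w}\boxtimes\Oc_\Delta$.
\end{lem}
\begin{proof}
It suffices to see that the two windows coincide on the chart. The components
of $\mu$ in $U=\mathfrak{gl}_k/\mathfrak{gl}_j$ cut out a smooth subvariety there,
and the remaining components form the moment map of the slice. Hence a derived
fiber computed in $M_k$ is the derived fiber computed in the slice, tensored with
$\bigwedge U^*$. Up to trivial summands, $U$ is the sum of $k-j$ copies of
$\C^j\oplus(\C^j)^*$. So each coordinate of the weights of $\bigwedge U^*$ has
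maximum $k-j$ and minimum $j-k$. This is exactly the difference between the
intervals \eqref{box} for $k$ and for $j$.
\end{proof}

\subsection{Windows and the transition map}\label{stau}
We recall the map $\tau$ from \cite[Section 2.4]{TV}. Let $Z_1,\dots,Z_n,H$ be the
characters of $\TT$ with weights $z_1,\dots,z_n,h$. Let $\mathcal P$ be the space
of symmetric polynomials $P$ in $T_1^{-1},\dots,T_k^{-1}$ over
$\C[Z_a^{\pm1},H^{\pm1}]$ that have degree at most $n-1$ in each variable and
vanish at $T_1=Z_a$, $T_2=HZ_a$ for every $a$. Set
$\mathcal E=\prod_{i\ne j}(1-HT_i/T_j)$ and $Z_I=(Z_i)_{i\in I}$. The formulae
\[
(\pi^0P)|_I=P(Z_I)/\mathcal E(Z_I),\qquad
(\pi^\infty P)|_I=P(HZ_I)/\mathcal E(Z_I)
\]
define two isomorphisms $\mathcal P\to K_\TT(X_k)\otimes\C$, and
$\tau=\pi^\infty(\pi^0)^{-1}$.

\begin{prop}\label{tau}
For any $E\in K_\TT(X_k)$ and any $I$, we have $(F_{k,k}E)|_I=(\tau E)|_I$.
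\end{prop}
\begin{proof}
Let $\Fc\in\Wc_{k,k}$ be equivariant, and let $P$ be the class of $\iota_*\Fc$ in
$K_{GL_k\times\TT}(M_k)$, which is a ring of characters. For $w=k$ the interval
\eqref{box} is $[1-n,0]$, so $P$ satisfies the degree bound. The subtorus
$T_1=Z_a$, $T_2=HZ_a$ fixes a point of $M_k$ where $\mu\ne0$, namely the point with
two nonzero matrix entries, in positions $(a,1)$ and $(2,a)$. So $P$ vanishes on
this subtorus, and $P\in\mathcal P$.

The Koszul class of $\mu$ is $(1-H)^k\mathcal E$. Therefore $(\pi^0P)|_I$ and
$(\pi^\infty P)|_I$ are $(1-H)^k$ times the restrictions of $\Fc$ to the fixed
points $I$ of $X_k$ and $X'_k$, respectively.
\end{proof}

\subsection{Functors for a general flop}

\begin{prop}\label{glue}
For every flop and every $w\in\Z$, there is a unique complex
$\Kc_w\in D^b(Y\times Y')$ that is supported on $Y\times_NY'$, is identified with
$\Oc_\Delta$ over $N^\circ$, and is locally isomorphic to
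$\Kc_{k,w}\boxtimes\Oc_\Delta$ in every chart. It is the kernel of an equivalence
$F_w:D^b(Y)\to D^b(Y')$. Its class in the Grothendieck group of coherent sheaves
on $Y\times_NY'$ is compatible with pullback by transversal morphisms.
\end{prop}
\noindent
The proof is given in Section \ref{sproofs}.

\smallskip
Apply the Riemann--Roch map of \cite[Chapter 18]{F} to the class of $\Kc_w$, divide
by the Todd class of $Y'$, and multiply the component of degree $j$ by $(2\pii)^j$.
We obtain a correspondence $\fs_w$ such that
\begin{equation}\label{fw}
\Ch(F_wE)=\fs_w(\Ch E).
\end{equation}
Let $\Phi$ be the component of degree zero of $\fs_0$. The inverse kernel gives an
inverse to $\fs_0$. As there are no correspondences of negative degree, $\Phi$ is
invertible too.

\section{Analytic continuation and monodromy}\label{smain}

Fix a stratified Mukai flop, and set $A=\varepsilon A_1$, $A'=\varepsilon A'_1$.

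\begin{thm}\label{product}
The products $*_q$ and $*'_{1/q}$ are rational functions of $q$, and
\[
\Phi(\alpha*_q\beta)=\Phi\alpha\,*'_{1/q}\Phi\beta,\qquad\alpha,\beta\in H^*(Y).
\]
Moreover,
\[
D*_q{}=D+\frac{\varepsilon q}{1-\varepsilon q}\,A,
\]
and $\Phi$ transforms the first of equations \eqref{qde} into the second.
These equations are Fuchsian, with singular points among $0,\varepsilon,\infty$.
\end{thm}

Thus $\Psi_E$ is holomorphic for $|q|<1$ and $\Psi'_{E'}$ is holomorphic for
$|q|>1$. The two regions are joined by the sectors
\[
\Sigma_w=\{\,(m+2w-2)\,\pi<\arg q<(m+2w)\,\pi\,\},\qquad w\in\Z,
\]
which contain no singular points.

\begin{thm}\label{trans}
For any $E\in K(Y)$ and $w\in\Z$, the analytic continuation of $\Phi\Psi_E$
through $\Sigma_w$ equals $\Psi'_{F_wE}$.
\end{thm}
\noindent
Theorems \ref{product} and \ref{trans} are proved in Section \ref{pfmain}.

\begin{thm}\label{mono}
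The loop around $q=\varepsilon$ that leaves the unit disk through $\Sigma_w$ and
returns through $\Sigma_{w+1}$ takes $\Psi_E$ to $\Psi_{F_{w+1}^{-1}F_wE}$.
If $D=c_1(\mathcal L)$ for a line bundle $\mathcal L$, then the counterclockwise
loop around $q=0$ takes $\Psi_E$ to $\Psi_{E\otimes\mathcal L^{-1}}$. In that case
every element of the monodromy group is induced by an autoequivalence of
$D^b(Y)$.
\end{thm}
\begin{proof}
Apply Theorem \ref{trans} twice for the first loop, and formula \eqref{Psi} for the
second. The two loops generate the fundamental group of
$\C\setminus\{0,\varepsilon\}$.
\end{proof}

We will prove the theorems as identities between cycle classes. This has two
consequences. If $Y$ is projective, then $E$ may be any class in topological
$K$-theory. If a torus acts on the flop, then the kernels are equivariant by
uniqueness, and the identities for the mixed spaces give the theorems in completed
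equivariant cohomology. No assumption on the fixed locus is needed.

Finally, we add the noncontracted curves. Let $N$ be projective with an ample
divisor $\Theta$. Count a curve class $\beta$ on $Y$ with the weight
$u^{\Theta\cdot\beta}q^{D\cdot\beta}$, and on $Y'$ with the weight
$u^{\Theta\cdot\beta}q^{D'\cdot\beta}$. Small quantum multiplication by $\Theta$
has the form $\Theta+\sum_{e\ge1}u^e\,\Theta_e(q)$. Iritani's solution of the small
quantum differential equations has the form
$\tilde\Psi_E=C(u,q)\,u^{-\Theta}\,\Psi_E$ with $C=1+\sum_{e\ge1}u^eC_e(q)$.

\begin{prop}\label{full}
Suppose that each $\Theta_e(q)$ converges near $q=0$, and that
$\Phi\,\Theta_e\Phi^{-1}$ continues through $\Sigma_w$ to $\Theta'_e$. Then
$\Phi\tilde\Psi_E$ continues to $\tilde\Psi'_{F_wE}$, coefficientwise in $u$.
\end{prop}
\begin{proof}
The equation in $u$ gives
$(e+\operatorname{ad}\Theta)\,C_e=-\sum_{j=1}^e\Theta_jC_{e-j}$, and
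$e+\operatorname{ad}\Theta$ is invertible. Since $\Phi$ commutes with $\Theta$, by
induction $\Phi C_e\Phi^{-1}$ continues to $C'_e$. Now apply Theorem \ref{trans}.
\end{proof}

\section{The standard flop}\label{sstd}

Let $U_w(D,A)$ be the noncommutative power series defined in the Appendix.
The main theorems will follow from the identities
\begin{gather}
A_d=\varepsilon^dA,\qquad A'_d=\varepsilon^dA',\label{I}\\
\Phi A=A'\Phi,\qquad\Phi\,(D-A)=D'\,\Phi,\label{II}\\
(\Gh')^{-1}\,\Phi\;U_w(D,A)\;\Gh=\fs_w,\label{III}\\
\delta(q)\,\Phi\circ B(q)=\delta(q)\,B'(1/q)\circ(\Phi\otimes\Phi).\label{IV}
\end{gather}
In the last one, $\delta\in\C[q]$ is nonzero, and the two sides are compared
coefficientwise.

\begin{prop}\label{local}
For a standard flop and a suitable $\delta$, identities \eqref{I}--\eqref{IV} hold
for the maps induced on localized $\TT$-equivariant cohomology.
\end{prop}

The rest of this section proves the proposition. We first prove the identities
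for an auxiliary correspondence $\Phi_0$, and then check that it acts as $\Phi$.

\subsection{The differential equation}
We use the following result of \cite[Chapters 10, 11]{MO}, see also \cite{GRTV}.
Stable envelopes identify the localization of $\bigoplus_jH^*_\TT(T^*\Gr(j,n))$ with
$(\C^2)^{\otimes n}\otimes\C(z,h)$. The diagonal $\mathfrak{sl}_2$ acts by Lagrangian
correspondences supported on the fiber products over $\mathfrak{gl}_n$. Up to a
scalar operator, quantum multiplication by the first Chern class of the
tautological subbundle is
\begin{equation}\label{dyn}
\sum_az_a\nu_a\ \pm\ \frac h{1-p}\,
\Bigl(\,\sum_{a<b}e_af_b+p\sum_{a>b}e_af_b\Bigr).
\end{equation}
Here $e_a$, $f_a$ are the off-diagonal matrix units in the $a$-th factor and
$\nu_a=e_af_a$. The sign depends only on conventions. The parameter is
$p=(-1)^nq=\varepsilon q$, which accounts for the sign modification of the quantum
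product in \cite{MO}.

The quantum corrections annihilate $1$. This determines the $p$-dependence of the
scalar and gives \eqref{I}.

Exchange the two basis vectors in every factor $\C^2$ and replace $p$ by $1/p$.
Operator \eqref{dyn} then changes sign, up to a scalar. On a weight space, the
exchange and its inverse are polynomials in the generators of $\mathfrak{sl}_2$.
So we get an invertible correspondence $\Phi_0$ of degree zero from $X_k$ to $X'_k$,
with
\[
\Phi_0\circ(D*_q{})=(D'*'_{1/q}{}+\lambda)\circ\Phi_0
\]
for a scalar $\lambda$. Rescale $\Phi_0$ to be the identity over $N_k^\circ$.
Then $\Phi_0(1)=1$, and hence $\lambda=\Phi_0(D)-D'$. This class of degree one
vanishes on $N_k^\circ$, whose complement in $X'_k$ has codimension at least two.
Thus $\lambda=0$. By \eqref{I},
\begin{equation}\label{two}
D*_q{}=D-A+\frac A{1-p}\,,\qquad D'*'_{1/q}{}=D'+\frac{A'}{1-p}\,,
\end{equation}
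so \eqref{II} holds for $\Phi_0$.

\subsection{The product}
The restrictions of $D$ to the fixed points are distinct. So $1$ is a cyclic
vector of $D*_q$ over $\C(z,h,q)$, and every operator of quantum multiplication is
a polynomial in $D*_q$ over this field. The same holds for $X'_k$. Hence both
products are rational in $z,h,q$, and $\Phi_0$ is a ring isomorphism.

In a homogeneous basis over $\C[z,h]$, the structure constants are polynomials in
$z,h$ of bounded degree. Interpolating from finitely many general values of
$z,h$, we see that their coefficients are rational functions of $q$. Taking for
$\delta$ a common denominator gives \eqref{IV} for $\Phi_0$.

\subsection{The connection matrix}
Let first $w=k$. Put $q=e^{n\pii}p$. Then $\Sigma_k$ is the sector
$-2\pi<\arg p<0$ used in \cite{TV}. Since $n>2k$, the modified equation of that
paper is the first of equations \eqref{qde}.

In \cite[Section 4.2]{TV}, solutions $\Psi^0_I$ and $\Psi^\infty_I$ are defined as
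sums of residues of
\begin{equation}\label{master}
q^{\sum t_i}\;
\frac{\prod_{i,a}\Gamma(z_a-t_i)\,\Gamma(t_i-z_a-h)}
{\prod_{i\ne j}\Gamma(t_j-t_i)\,\Gamma(1+t_i-t_j-h)}\;W(t)\,Q
\end{equation}
over the points of $z_I+\Z^k_{\ge0}$ and $z_I+(h,\dots,h)-\Z^k_{\ge0}$, divided by
$(-\Gamma(-h))^k$ and $\Gamma(-h)^k$, respectively. Here $W(t)Q$ is the cohomological
weight function. It is a polynomial in $t$, homogeneous of total degree
$k(k-1)+2k(n-k)$. By its definition, its value at $t=z_I$ is the class of the fixed
point $I$ multiplied by $(-1)^{k(n-k)}\prod_{i\ne j\in I}(z_i-z_j-h)$.
By \cite[Theorem 4.10]{TV}, for $E\in K_\TT(X_k)$ we have in $\Sigma_k$
\begin{equation}\label{TV}
\sum_I(\Ch E)|_I\;\Psi^0_I\,=\,\sum_I(\Ch\tau E)|_I\;\Psi^\infty_I .
\end{equation}

Let us compute the leading terms. At both $t=z_I$ and $t=z_I+(h,\dots,h)$, the
normalized residue of the fraction in \eqref{master} equals
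\[
\prod_{i\ne j\in I}(z_i-z_j-h)^{-1}\;\prod_x\Gamma(x).
\]
Here $x$ runs through the tangent weights \eqref{weights} of $X_k$ in the first
case, and of $X'_k$ in the second. Since $x\,\Gamma(x)=\Gamma(1+x)$, the left-hand
side of \eqref{TV} is $(-1)^{k(n-k)}\Psi_E$.

The leading term of $\Phi_0\Psi^\infty_I$ is $(q^{-D'}\Gh')|_I$ times a class whose
restrictions to the fixed points are rational functions of $z,h$, homogeneous of
degree zero. As $\Phi_0\Psi^\infty_I$ solves the second of equations \eqref{qde},
this class is an eigenvector of $D'$ with eigenvalue $D'|_I$. So it is supported at
the point $I$. Using Proposition \ref{tau}, we can now rewrite \eqref{TV} as
\begin{equation}\label{Lambda}
(\Gh')^{-1}\,\Phi_0\,U_k(D,A)\,\Gh\;\Ch E\,=\,\Lambda\,\Ch(F_{k,k}E).
\end{equation}
Here $\Lambda$ does not depend on $E$, is diagonal in the basis of fixed points, and
has entries that are homogeneous of degree zero.

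Expand \eqref{Lambda} in homogeneous components and take $E=\Oc$. In degree zero,
the left-hand side is $\Phi_0(1)=1$. The right-hand side is $\Lambda\cdot1$, since
$F_{k,k}\Oc$ has rank one. Thus $\Lambda=1$, and \eqref{III} holds for $\Phi_0$ and
$w=k$.

To change $w$, let $\mathcal L=\det\Vc^{-1}$. Then
$\Wc_{k,w+1}=\Wc_{k,w}\otimes\mathcal L$ and
$\Psi_{E\otimes\mathcal L}(q)=\Psi_E(e^{-2\pii}q)$, and similarly for $\Psi'$.
So the statements for $w$ and $w+1$ are equivalent.

Finally, the component of degree zero of \eqref{III} for $w=0$ shows that $\Phi_0$
and $\Phi$ induce the same map. This finishes the proof of
Proposition \ref{local}.\qed

\section{Natural classes}\label{snat}

\subsection{Vanishing theorem}
Fix a type $\Zs$ of fiber product over $N$ of several copies of $Y$ and $Y'$, and an
integer $j$. A {\it natural class} is a rule that assigns to every flop a class
$R\in A_{\dim Y-j}(\Zs)$, subject to two conditions.
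\begin{enumerate}
\item[(i)] The rule commutes with $f^!$ for every transversal morphism $f$.
\item[(ii)] The class $R$ does not change when a class pulled back from $N$ is added
to $D$.
\end{enumerate}
By (i), a natural class has equivariant versions. For a standard flop, $\Zs^\TT$ is
the product of the fixed sets of the factors. So by the localization theorem
\cite{EG2}, the equivariant class $R$ is torsion over $\C[z,h]$ if and only if it
induces the zero multilinear map on localized cohomology.

\begin{thm}\label{natural}
Let $R$ be a natural class whose $\TT$-equivariant version is torsion for the
standard flops with $k\le\kappa$. Then $R=0$ for every flop all of whose points have
depth at most $\kappa$.
\end{thm}
\begin{proof}
We use induction on $\kappa$, starting from the empty flops at $\kappa=-1$.
Applied to mixed spaces, the induction hypothesis also gives equivariant vanishing
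for flops of depth less than $\kappa$.

\smallskip
{\it Step 1: the standard flop.} Let $k=\kappa$, and let $\Zs_0\subset\Zs$ be the
fiber over $0\in N_\kappa$. The equivariant class $R$ vanishes on
$\Zs\setminus\Zs_0$ by induction. So it is the image of a class in
$A^\TT_*(\Zs_0)$. This module is free, as $\Zs_0$ is a product of Grassmannians.
Its map to $A^\TT_*(\Zs)$ becomes an isomorphism after localization, as $\Zs_0$
contains all fixed points. Since $R$ is torsion, $R=0$. The torus $\TT$ maps onto
a maximal torus of the connected group $G=G_\kappa$, so $R$ vanishes
$G$-equivariantly too.

\smallskip
{\it Step 2: bundles of standard flops.} Let $P$ be a $G$-torsor over a smooth
variety, and consider the associated bundle of standard flops. Any two choices of
$D$ differ by a class from the base, so by (ii) we may take the $G$-equivariant
one. Let $V$ be an open subset of a representation of $G$, with free action and
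with complement of large codimension. Consider the smooth maps
\[
(\Zs\times P)/G\ \longleftarrow\ (\Zs\times P\times V)/G\ \longrightarrow\
(\Zs\times V)/G .
\]
The class $R$ vanishes on the right by Step 1, hence in the middle. Pullback from
the left is injective in the given degree, so $R$ vanishes on the left.
For $\kappa=0$ this completes the proof.

\smallskip
{\it Step 3: the general case.} Let $S\subset N$ be the set of points of depth
$\kappa$. It is closed and smooth. Its scheme-theoretic preimages in $Y$ and $Y'$
are Grassmann bundles over $S$, because the tangent bundle of a Grassmannian is
generated by the vector fields from $\mathfrak{gl}_n$. Deform $N$, $Y$, $Y'$ to the
normal cones of $S$ and of these preimages. We obtain a diagram
\[
\mathcal Y\to\mathcal N\leftarrow\mathcal Y'
\]
over $\A^1$, with an action of $\C^\times$ that scales $\A^1$. We pull $D$ back
from $Y$.

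Deformation to the normal cone commutes with \'etale base change, and it turns
$N_\kappa\times B$ into $N_\kappa\times B\times\A^1$. Hence the new diagram is a
flop, and its points of depth $\kappa$ form the set $S\times\A^1$. The inclusion of
the fiber over $0\in\A^1$ is transversal. By Section \ref{std}, this fiber is the
bundle of standard flops associated with a $G$-torsor over $S$.

Let $\mathcal Z$ be the fiber product of type $\Zs$ for the new flop, and
$\mathcal Z_0$ its fiber over $0$. Let $\Zs_S$ be the preimage of $S$ in $\Zs$.
Then the preimage of $S\times\A^1$ in $\mathcal Z$ is $\Zs_S\times\A^1$.

Let $\mathcal R\in A^{\C^\times}_*(\mathcal Z)$ be the equivariant natural class.
It vanishes outside $\Zs_S\times\A^1$ by induction. So it is the image of a class
$r\in A^{\C^\times}_*(\Zs_S\times\A^1)$. Let $r_0\in A^{\C^\times}_*(\Zs_S)$ be the
Gysin restriction of $r$ to the fiber over $0$.

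The mixed spaces of the special fiber are bundles of standard flops over products
of $S$ and projective spaces. By (i) and Step 2, the restriction of $\mathcal R$ to
$\mathcal Z_0$ is zero. Thus $r_0$ lies in the kernel of the pushforward
\[
A^{\C^\times}_*(\Zs_S)\to A^{\C^\times}_*(\mathcal Z_0).
\]
The group $\C^\times$ scales the normal cone, so $\Zs_S$ is the fixed locus of
$\mathcal Z_0$. The source is therefore $A_*(\Zs_S)[s]$, where $s$ is the
equivariant parameter, and the map becomes an isomorphism after inverting $s$.
Hence it is injective and $r_0=0$.

By homotopy invariance $r=0$, so $\mathcal R=0$. Over $\A^1\setminus\{0\}$ we have
$\mathcal Z=\Zs\times\C^\times$, and the restriction of $\mathcal R$ to
$A^{\C^\times}_*(\Zs\times\C^\times)\cong A_*(\Zs)$ is $R$. Thus $R=0$.
\end{proof}

\subsection{Proof of Theorems \ref{product} and \ref{trans}}\label{pfmain}

\begin{lem}\label{arenatural}
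Take the difference of the two sides of any of identities \eqref{I}--\eqref{IV}.
Each of its homogeneous components, and for \eqref{IV} each coefficient in $q$,
is a natural class.
\end{lem}
\begin{proof}
Let $f:\tilde N\to N$ be transversal, with virtual tangent bundle $T_f$. We have
$\Mb_{0,r}(\tilde Y,d)=\Mb_{0,r}(Y,d)\times_N\tilde N$. The cotangent complex of
$\tilde Y\to Y$ is pulled back from $\tilde N$, so it is constant along contracted
curves. As the genus is zero, the two obstruction theories are compatible over
$f$, and the virtual classes correspond under $f^!$ by \cite{BF,Man}. This proves
(i) for $A_d$, $A'_d$, $B_d$, $B'_d$.

By Proposition \ref{glue} and \cite[Theorem 18.2]{F}, the Riemann--Roch class of the
kernel for $\tilde N$ is the pullback of that for $N$, multiplied by the Todd class
of $T_f$. This factor cancels in the definition of $\fs_w$. So (i) holds for $\fs_w$
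and $\Phi$.

Both $\Gh$ and $\Gh'$ acquire the factor $\Gh(T_f)$. It is pulled back from
$\tilde N$, so it cancels in \eqref{III}. Since $f^!$ commutes with convolution,
(i) holds for all the differences.

Only \eqref{II} and \eqref{III} involve $D$. For them (ii) holds because classes from
$N$ are central, see Lemma \ref{app}.
\end{proof}

Given a flop, let $\kappa$ bound the depths of its points, and let $\delta$ be the
product of the polynomials from Proposition \ref{local} for $k\le\kappa$. By
Proposition \ref{local}, Lemma \ref{arenatural}, and Theorem \ref{natural},
identities \eqref{I}--\eqref{IV} hold for this flop.

In \eqref{IV}, the powers of $q$ are bounded below on the left and bounded above on
the right. So both sides are polynomials. As $\Phi$ is invertible, both products
are rational and $\Phi$ identifies them. Identity \eqref{I} gives formulae
\eqref{two}, and then \eqref{II} shows that $\Phi$ identifies equations \eqref{qde}.
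This proves Theorem \ref{product}.

In the notation of the Appendix, $L=L_0$ and $L'\Phi=\Phi L_\infty$. Hence in the
sector $\Sigma_w$, by \eqref{II}, \eqref{III}, and \eqref{fw},
\[
\Phi\Psi_E=\Phi\,L_\infty\,q^{A-D}\,U_w\,\Gh\Ch E
=L'\,q^{-D'}\,\Phi\,U_w\,\Gh\Ch E
=L'\,q^{-D'}\,\Gh'\Ch(F_wE).
\]
This proves Theorem \ref{trans}.\qed

\section{Proofs}\label{sproofs}

Here we prove Proposition \ref{glue}. We omit $w$ from the notation.

\subsection{Comparison of charts}

\begin{lem}\label{charts}
The kernels defined by two charts are isomorphic near every common point $u$.
There is exactly one isomorphism compatible with their identifications with
$\Oc_\Delta$ over $N^\circ$.
\end{lem}
\begin{proof}
Let $F^{(1)}$, $F^{(2)}$ be the two equivalences. It suffices to show that
$(F^{(1)})^{-1}F^{(2)}$ takes the skyscraper sheaf of each point over $u$ to
a skyscraper sheaf. Indeed, over a neighborhood of $u$ its kernel is then a line
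bundle on the graph of a morphism, see \cite[Lemma 3.31, Corollary 5.23]{Hu}.
Over $N^\circ$ the morphism is the identity and the bundle is trivial. The same
holds everywhere, since the complement has codimension at least two.

The endomorphisms of an invertible kernel are the functions on $Y$, that is,
the functions on $N$. By normality, these are the functions on $N^\circ$.
This gives the existence and uniqueness of the compatible isomorphism.

By Lemma \ref{slice}, we may assume that both charts take $u$ to the origin of
$N_k\times\A^r$. They then differ by an automorphism $g$ of the formal completion
of this flop over the origin. Write $F$ for the standard equivalence. We need to
show that $F^{-1}g^*F(\Oc_{gx})$ is a skyscraper sheaf for each point $x$ of the
central fiber $\Gr(k,n)$.

Let $\sigma_t$ scale $N_k$ by $t^2$ and $\A^r$ by $t$, and set
$g_t=\sigma_t^{-1}g\,\sigma_t$. The automorphism $g$ preserves the origin and the
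stratum $\{0\}\times\A^r$. Let $\xi$ be cotangent coordinates and $y$ coordinates on
$\A^r$. Then $g^*\xi$ lies in the ideal $(\xi)$, and $g^*y$ is linear in $y$ modulo
$(\xi)+(y)^2$. Hence $g_t$ extends to $t=0$, on both sides of the flop. The limit
$g_0$ is the product of a vector bundle automorphism of $X_k$ and a linear map.
So $g_0\in G_k\times GL_r$.

Both $g_0$ and $\sigma_t$ preserve the window and therefore commute with $F$.
All $g_t$ agree on the central fibers.

The complex $\Gc=F(\Oc_{gx})$ is $\sigma_t$-invariant and comes from an
infinitesimal neighborhood of the central fiber. On that neighborhood the $g_t$
form an algebraic family. So $F^{-1}g_t^*\Gc$ is a family of complexes over $\A^1$,
with proper support. Its member at $t=0$ is $\Oc_x$. By \cite[Lemma 3.31]{Hu}, the
general member is a skyscraper sheaf. All members with $t\ne0$ are translates of
the member at $t=1$, so that one is a skyscraper sheaf as well.
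\end{proof}

\subsection{Proof of Proposition \ref{glue}}
For an \'etale map $V\to N$, let $Y_V$ and $Y'_V$ be the base changes. Consider the
derived $\infty$-category of complexes on $Y_V\times Y'_V$ supported on
$Y_V\times_VY'_V$. It depends only on the formal neighborhood of the support, which
is \'etale over the formal neighborhood of $Y\times_NY'$. Hence these categories
satisfy \'etale descent on $N$.

Consider the sheaf of spaces whose sections are the complexes as in the
proposition, with their identifications over $N^\circ$. By Lemma \ref{charts}, it
is locally nonempty, and any two sections are locally uniquely isomorphic.
An invertible kernel has the same self-extensions as $\Oc_\Delta$, so it has none of
negative degree. Thus the sheaf is locally contractible and has a unique global
section $\Kc$. The kernel $\Kc$ is invertible, since the adjunction maps are
isomorphisms locally over $N$.

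Let $f:\tilde Y\to Y$ and $f':\tilde Y'\to Y'$ come from a transversal morphism.
Compare the complexes $(f\times1)_*\tilde\Kc$ and $(1\times f')^*\Kc$ on
$Y\times\tilde Y'$. Both are supported on
$Y\times_N\tilde Y'=\tilde Y\times_{\tilde N}\tilde Y'$. In charts, both are the
product of $\Kc_k$ and the structure sheaf of the graph of $\varphi$. Their
endomorphisms are the functions on $\tilde N$, so the local isomorphisms normalized
over $\tilde N^\circ$ are unique. Hence the induced isomorphisms of cohomology
sheaves glue, and the two complexes have the same class. This is the required
compatibility.\qed

\appendix
\section{The connection matrix}

Let $D$, $A$ be free noncommuting variables, and consider the equation
\[
q\,\frac{\partial\psi}{\partial q}
=-\Bigl(D+\frac{\varepsilon q}{1-\varepsilon q}\,A\Bigr)\psi
\]
with values in formal power series in $D$, $A$.

\begin{lem}\label{app}
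The equation has unique solutions $L_0\,q^{-D}$ and $L_\infty\,q^{A-D}$, where $L_0$
is holomorphic for $|q|<1$, $L_\infty$ is holomorphic for $1<|q|\le\infty$, and
$L_0(0)=L_\infty(\infty)=1$. In the sector $\Sigma_w$,
\[
L_0\,q^{-D}=L_\infty\,q^{A-D}\,U_w(D,A)
\]
for a power series $U_w$ with complex coefficients and constant term $1$.
If $c$ is central, then $U_w(D+c,A)=U_w(D,A)$.
\end{lem}
\begin{proof}
The equation for $L_0$ reads
\[
q\,\frac{\partial L_0}{\partial q}
=-[D,L_0]-\frac{\varepsilon q}{1-\varepsilon q}\,AL_0 .
\]
It is solved by successive integration, by induction on the length of words.
The same applies to $L_\infty$. The ratio of two solutions is constant. Adding
a central element $c$ to $D$ does not change $L_0$ or $L_\infty$, and multiplies
both solutions by $q^{-c}$.
\end{proof}

If $D$, $A$ are correspondences of degree one, all these series are finite sums.
If they are small matrices, the normalized solutions depend on them
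holomorphically, so $U_w$ is the Taylor series of the usual connection matrix.

\end{document}
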